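\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting dislocations in ergodic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When time reversal symmetry is broken, eigenfunctions of a planar billiard
are complex, and their zeros are called dislocations. We show that in a
simply connected ergodic billiard almost all eigenfunctions of frequency
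$\lambda$ have many more than $\lambda^{1/2}$ dislocations. In the absence
of a magnetic field the same bound holds for the number of intersections
of the nodal lines of two consecutive eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:int}

In their study of Aharonov--Bohm billiards, Berry and Robnik~\cite{br}
predicted that the $j$th eigenfunction of a chaotic billiard without time
reversal symmetry has about $j$ zeros. This is the number given by the
Gaussian random wave model, see Berry--Dennis~\cite{bd}. For actual
eigenfunctions it was not known, as far as we are aware, whether the
number of zeros is unbounded in any chaotic billiard.

In this note we prove that this number tends to infinity, at a polynomial
rate, for almost all eigenfunctions of every simply connected ergodic
billiard. The dynamics is used only through quantum ergodicity. Waves
travelling in transversal directions decorrelate, and this forces the
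Jacobian of the eigenfunction to be large. On the other hand, the phase of
a function with few zeros cannot wind much along the streamlines of its
current.

The corresponding problem for real eigenfunctions concerns the common
zeros of two of them. Gichev~\cite{g1} showed that on a closed manifold
with vanishing first Betti number, two nonconstant eigenfunctions with the
same eigenvalue have at least one common zero. In~\cite{g2} he conjectured
a linear lower bound on the round sphere. For homogeneous spaces see
Akhiezer--Kazarnovskii~\cite{ak}. Zeros of the gradient of a single real
eigenfunction are studied by Jakobson--Nadirashvili~\cite{jn} and in the
recent paper of Gu--Yau~\cite{gy}. We use no results from these papers.

Let $\Omega\subset\RR^2$ be the domain bounded by a piecewise smooth Jordan
curve. Our dynamical assumption is that
\begin{equation}
\label{e:erg}
\text{the billiard flow on $S^*\Omega=\Omega\times S^1$ is ergodic}
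\end{equation}
with respect to the Liouville measure
$d\mu=(2\pi|\Omega|)^{-1}dx\,d\theta$. The stadium is an
example~\cite{bu}. Take $m\geq0$ distinct points $p_1,\dots,p_m\in\Omega$,
called poles, and put $\Omega^\circ:=\Omega\setminus\{p_1,\dots,p_m\}$.
Consider the real magnetic potential
\[
A=A_0+\sum_{\ell=1}^m\alpha_\ell\nabla\arg(x-p_\ell),\qquad
A_0\in C^\infty(\RR^2;\RR^2),\quad \alpha_\ell\in\RR\setminus\ZZ .
\]
Write $\nabla_A:=\nabla-iA$ and $B:=\operatorname{curl}A_0$. Let $H$ be the
Friedrichs extension of $\nabla_A^*\nabla_A$ from
$C_c^\infty(\Omega^\circ)$, so that the boundary condition is the Dirichlet
one. We fix any orthonormal basis of eigenfunctions,
\[
Hu_j=\lambda_j^2u_j,\qquad 0<\lambda_1\leq\lambda_2\leq\cdots .
\]
Time reversal symmetry is broken when
\begin{equation}
\label{e:broken}
B\not\equiv0\text{ on }\Omega,\quad\text{or}\quad
2\alpha_\ell\notin\ZZ\text{ for some }\ell .
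\end{equation}

Eigenfunctions are continuous and vanish at the poles. If $u$ has finitely
many zeros in $\Omega$, we put
\[
N(u):=\sum_{z\in\Omega,\ u(z)=0}|\ind_zu|,
\]
where $\ind_zu$ is the winding number of $u$ along a small circle
around $z$. If there are infinitely many zeros, we put $N(u):=\infty$.

\begin{theo}
\label{t:mag}
Suppose that \eqref{e:erg} and \eqref{e:broken} hold. Then there is a set
$\Lambda\subset\mathbb N$ of density one such that
\[
\lambda_j^{-1/2}N(u_j)\longrightarrow\infty,\qquad
j\to\infty,\quad j\in\Lambda .
\]
\end{theo}

When $A=0$ the operator $H$ is the Dirichlet Laplacian and we take the
$u_j$ real. Let $N(u_j,u_k)\leq\infty$ be the number of common zeros of
$u_j$ and $u_k$ in $\Omega$, each counted with the smaller of the two
orders of vanishing. This weight is one unless both gradients vanish.

\begin{theo}
\label{t:pair}
Suppose that \eqref{e:erg} holds and that $A=0$. Then there is a set
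$\Lambda\subset\mathbb N$ of density one such that, for each $\gamma<1/2$,
\[
\lambda_j^{-1/2}N(u_j,u_k)\longrightarrow\infty,\qquad j\to\infty,
\]
uniformly over distinct $j,k\in\Lambda$ with
$|\lambda_j^2-\lambda_k^2|\leq\lambda_j^\gamma$.
\end{theo}

\noindent{\bf Remarks.}
(i) By the Weyl law the gaps $\lambda_{j+1}^2-\lambda_j^2$ are bounded on
average. Hence $\lambda_j^{-1/2}N(u_j,u_{j+1})\to\infty$ along a set of
density one.

\medskip\noindent
(ii) Theorem~\ref{t:mag} settles the question of growth, but it falls short
of the order $j\asymp\lambda_j^2$ predicted in~\cite{br}. The exponent
$1/2$ comes from the size $\lambda^{1/4}$ of a Gaussian beam, see
Lemma~\ref{l:large}.

\medskip\noindent
(iii) If \eqref{e:broken} fails, then $H$ has a basis of eigenfunctions
which are real in a local gauge. These have nodal lines instead of
dislocations~\cite{hhoo}.

\medskip\noindent
(iv) We use simple connectivity to express the winding of the phase along
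a closed curve in terms of zeros. On an annulus there are eigenfunctions
$g(r)e^{in\theta}$ of arbitrarily high energy without interior zeros.

\medskip

Section~\ref{s:pre} collects estimates for functions whose Fourier
transforms lie near a circle. In Section~\ref{s:dec} we prove the
decorrelation result and deduce a lower bound for the $L^2$ norm of the
Jacobian. Quantum ergodicity allows concentration at small scales, so this
norm could a priori come from a few points where the eigenfunction is very
large. Section~\ref{s:cur} rules that out. Both theorems are proved in
Section~\ref{s:zer}. Appendix~\ref{s:app} contains the version of quantum
ergodicity that we need.

\section{Fourier and semiclassical preliminaries}
\label{s:pre}

Throughout, $\lambda$ is a large parameter, $h:=1/\lambda$, and
$\langle t\rangle:=(1+t^2)^{1/2}$. Norms without a subscript are $L^2$
norms. For the quantization $\Op_h$ and for semiclassical measures we refer
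to~\cite[Chapters 4 and 5]{zw}. We write
\[
\{v,w\}:=\partial_1v\,\partial_2w-\partial_2v\,\partial_1w,\qquad
\Jac u:=\{\Re u,\Im u\}=\tfrac i2\{u,\bar u\}.
\]

Let $\HH$ be the Hilbert space of those $v\in L^2(\RR^2)$ for which
$\hat v$ is supported in $\lambda/2\leq|\xi|\leq2\lambda$, with the norm
$\|v\|_\HH:=\|\langle|D|-\lambda\rangle v\|$. On $\HH$ we also use the norm
\[
\|v\|_*:=\lambda^{-1/2}\int_0^\infty
\|\hat v(\rho\,\cdot)\|_{L^2(S^1)}\,\rho\,d\rho .
\]
Both norms are invariant under translations and complex conjugation. The
Cauchy--Schwarz inequality in $\rho$ gives, for $r,R>0$,
\begin{equation}
\label{e:star}
\|v\|_*\leq Cr^{-1/2}\|\langle r(|D|-\lambda)\rangle v\|,\qquad
\|\mathbf 1_{||D|-\lambda|>R}\,v\|_*\leq CR^{-1/2}\|v\|_\HH .
\end{equation}
In particular $\|v\|_*\leq C\|v\|_\HH$. For a function $b(\xi,\eta)$ put
\[
T_b(v,w)(x):=(2\pi)^{-4}\iint e^{ix\cdot(\xi+\eta)}b(\xi,\eta)
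\hat v(\xi)\hat w(\eta)\,d\xi\,d\eta .
\]

The estimates in the first lemma are classical. The last one goes back to
Fefferman~\cite{fe} and Zygmund~\cite{zy}.

\begin{lem}
\label{l:four}
Let $v,w\in\HH$. For all $x\in\RR^2$ and $s>0$,
\begin{equation}
\label{e:sup}
|v(x)|^2\leq C\lambda\|v\|_*^2,\qquad
\int_{B(x,s)}|v|^2\leq Cs\|v\|_*^2 ,
\end{equation}
and, in polar coordinates $(t,\theta)$ centred at $x$,
\begin{equation}
\label{e:ang}
\bigg|\int_0^s\!\!\int_0^{2\pi}\Im(\bar v\,\partial_\theta v)\,
d\theta\,\frac{dt}t\bigg|\leq C\lambda\|v\|_*^2 .
\end{equation}
If $|b(\xi,\eta)|^2\leq|\sin\angle(\xi,\eta)|$ on
$\supp\hat v\times\supp\hat w$, then
\begin{equation}
\label{e:bil}
\|T_b(v,w)\|\leq C\|v\|_*\|w\|_* .
\end{equation}
\end{lem}

\begin{proof}
We have $v=(2\pi)^{-2}\int v_\rho\,\rho\,d\rho$, where
\[
v_\rho(y)=\int_{S^1}e^{i\rho\,y\cdot e}g(e)\,de,\qquad
g=\hat v(\rho\,\cdot).
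\]
By Minkowski's inequality it is enough to estimate $v_\rho$ in terms of
$\|g\|_{L^2(S^1)}$. Clearly $|v_\rho|\leq C\|g\|$. The bound
$\int_{B(x,s)}|v_\rho|^2\leq Cs\rho^{-1}\|g\|^2$ is the estimate of
Agmon--H\"ormander~\cite[Theorem~2.1]{ah}. This gives \eqref{e:sup}.

Write $v=\sum_nv^{(n)}(t)e^{in\theta}$. The left side of \eqref{e:ang} is
at most $2\pi\sum_n|n|\int_0^\infty|v^{(n)}|^2dt/t$, which is the square of
a seminorm. We have $v_\rho^{(n)}(t)=c_nJ_n(\rho t)$, where $J_n$ is the
Bessel function and $\sum|c_n|^2=2\pi\|g\|^2$. Since
$\int_0^\infty J_n(t)^2dt/t=1/(2|n|)$ for $n\neq0$, we obtain
\eqref{e:ang}.

For \eqref{e:bil}, consider the map $(e,e')\mapsto\rho e+\rho'e'$ from
$S^1\times S^1$ to $\RR^2$. Off a null set it is at most two to one, and
its Jacobian is $\rho\rho'|\sin\angle(e,e')|$. By Plancherel's theorem the
contribution of the radii $\rho,\rho'$, with densities $g,g'$, has squared
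norm at most
\[
C\iint\frac{|b(\rho e,\rho'e')g(e)g'(e')|^2}
{\rho\rho'|\sin\angle(e,e')|}\,de\,de'
\leq C\lambda^{-2}\|g\|^2\|g'\|^2 .
\]
Taking square roots and integrating in $\rho,\rho'$ completes the proof.
\end{proof}

We now consider sequences of pairs $(\lambda,u)$ with $\lambda\to\infty$.
We require that $\|u\|=1$ and that $u$ be a linear combination of at most
two eigenfunctions of $H$, with eigenvalues $\lambda^2+o(\lambda)$. Such a
sequence is called \emph{equidistributed} if
\begin{equation}
\label{e:equi}
\langle\Op_h(a)u,u\rangle\longrightarrow\int_{S^*\Omega}a\,d\mu,\qquad
a\in C_c^\infty(T^*\Omega^\circ).
\end{equation}
Here the operators are taken to be compactly supported in $\Omega^\circ$.
An equidistributed sequence is fixed from now until the end of
Section~\ref{s:cur}.

Choose $\beta\in C_c^\infty((1/2,2))$ real and equal to $1$ near $1$, and
put $\Pi:=\beta(h|D|)$. For $\varphi\in C_c^\infty(\Omega^\circ)$,
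ellipticity of $h^2H-1$ away from $|\xi|=1$ gives
\begin{equation}
\label{e:ell}
\varphi u=\Pi\varphi u+\mathcal O_{\mathcal S}(h^\infty).
\end{equation}
Let $\varphi_{x,r}$ be the translate and dilate of a fixed real cutoff
which equals $1$ near $\overline{B(x,r)}$ and is supported in $B(x,2r)$.

\begin{lem}
\label{l:loc}
For each $\varphi\in C_c^\infty(\Omega^\circ)$ we have
$\|\Pi\varphi u\|_\HH=\mathcal O(1)$. For each compact
$K\subset\Omega^\circ$ there is a constant $C$ such that, for all small
$r>0$,
\begin{equation}
\label{e:loc}
\limsup_{\lambda\to\infty}\,\sup_{x\in K}\|\Pi\varphi_{x,r}u\|_*^2\leq Cr .
\end{equation}
Moreover,
\begin{equation}
\label{e:log}
\sup_K|u|^2\leq C\lambda,\qquad
\sup_{x\in K}\int_\Omega\frac{|u(y)|^2}{|x-y|}\,dy\leq C\log\lambda .
\end{equation}
\end{lem}

\begin{proof}
The equation gives $\|(\Delta+\lambda^2)\varphi u\|=\mathcal O(\lambda)$,
and the first claim follows. By \eqref{e:equi}, for fixed $r$ and large
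$\lambda$ the $L^2$ norms of $u$ and of $h\nabla u$ on $B(x,2r)$ are at
most $Cr$, uniformly for $x\in K$. Therefore
\[
\|\varphi_{x,r}u\|+rh\|(\Delta+\lambda^2)\varphi_{x,r}u\|\leq Cr ,
\]
and \eqref{e:star} gives \eqref{e:loc}. To get \eqref{e:log} we use
\eqref{e:ell} and \eqref{e:sup}. The disc $|x-y|\leq h$ and each larger
dyadic annulus contribute $\mathcal O(1)$ to the integral.
\end{proof}

The next lemma describes the correlation between $u$ and $\bar u$.

\begin{lem}
\label{l:f}
After passing to a subsequence, there is $f\in L^\infty(S^*\Omega)$ with
$|f|\leq1$ such that
\begin{equation}
\label{e:f}
\langle\Op_h(a)u,\bar u\rangle\longrightarrow\int af\,d\mu,\qquad
a\in C_c^\infty(T^*\Omega^\circ).
\end{equation}
If \eqref{e:broken} holds, then
\begin{equation}
\label{e:nonreal}
\text{$f$ is not a.e.\ equal to a function of $x$ alone of modulus one.}
\end{equation}
\end{lem}

\begin{proof}
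Take a matrix valued semiclassical measure of $(u,\bar u)$. It is
nonnegative, and both diagonal entries equal $\mu$, because $\mu$ is even
in $\xi$. This gives \eqref{e:f} with $|f|\leq1$.

The operators $P_\pm:=h^2\nabla_{\pm A}^*\nabla_{\pm A}-1$ have Weyl
symbols $|\xi|^2-1\mp2hA\cdot\xi+\mathcal O(h^2)$. Both $P_+u$ and
$P_-\bar u$ are $o(h)$ in $L^2$. Hence
\[
0=\lim\frac ih\big\langle(P_-\Op_h(a)-\Op_h(a)P_+)u,\bar u\big\rangle
=2\int\big(\xi\cdot\nabla_xa+2i(A\cdot\xi)a\big)f\,d\mu .
\]
If $f=f(x)$, this says that $\nabla f=2iAf$ on $\Omega^\circ$. If also
$|f|=1$, then the integral of $2A$ over every closed curve in
$\Omega^\circ$ lies in $2\pi\ZZ$. That contradicts \eqref{e:broken}.
\end{proof}

\section{Decorrelation for transversal waves}
\label{s:dec}

The square of the Jacobian is quartic in $u$, while \eqref{e:equi} only
controls quadratic expressions. The following lemma connects the two. It
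is a form of compensated compactness, in the sense of Murat and
Tartar~\cite{ta}; see also G\'erard~\cite{ge}.

Let $I_1,I_2\subset S^1$ be closed arcs of length less than $\pi/2$ such
that $I_1\cap(\pm I_2)=\emptyset$.

\begin{lem}
\label{l:dec}
For $\ell=1,2$ let $v_\ell,w_\ell$ be bounded in $\HH$ as
$\lambda\to\infty$, with Fourier transforms supported in the cone over
$I_\ell$. Suppose that $v_\ell\bar w_\ell\to m_\ell\in L^1\cap L^2$ when
tested against bounded continuous functions. Then
\[
\int v_1\bar w_1\,\overline{v_2\bar w_2}\,dx\longrightarrow
\int m_1\overline{m_2}\,dx .
\]
\end{lem}

\begin{proof}
Let $S_L:=\chi(D/L)$, where $\chi\in C_c^\infty(\RR^2)$ equals $1$ on the
unit disc, and put
\[
Q_L:=\int(1-S_L)(v_1\bar w_1)\cdot\overline{v_2\bar w_2}\,dx .
\]
The operator $1-S_L$ is convolution with a measure whose mass does not
depend on $L$. For each $y$, the Cauchy--Schwarz inequality gives
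\[
\int|v_1\bar w_1|(x-y)\,|v_2\bar w_2|(x)\,dx
\leq\|v_1(\cdot-y)w_2\|\,\|w_1(\cdot-y)v_2\| .
\]
The two cones are transversal, so \eqref{e:bil} applies to both products.
Thus
\[
|Q_L|\leq C\|v_1\|_*\|w_1\|_*\|v_2\|_*\|w_2\|_* .
\]
By \eqref{e:star}, restricting all four Fourier transforms to
$||\xi|-\lambda|\leq R$ changes $Q_L$ by $\mathcal O(R^{-1/2})$.

After this restriction, each frequency of $v_\ell\bar w_\ell$ is within
$2R$ of a vector $\lambda(e-e')$ with $e,e'\in I_\ell$. Such a vector is
orthogonal to $e+e'$, whose direction lies in $I_\ell$. The two closed
cones of vectors orthogonal to some element of $I_1$, respectively $I_2$,
meet only at the origin. So all common frequencies of $v_1\bar w_1$ and
$v_2\bar w_2$ have size at most $CR$, and the restricted $Q_L$ vanishes for
$L\geq CR$. We conclude that $Q_L=\mathcal O(L^{-1/2})$ uniformly in
$\lambda$.

The Fourier transform of $v_\ell\bar w_\ell$ converges to $\hat m_\ell$
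pointwise and boundedly. For fixed $L$ it follows that
\[
\int S_L(v_1\bar w_1)\,\overline{v_2\bar w_2}\,dx\longrightarrow
\int(S_Lm_1)\,\overline{m_2}\,dx .
\]
Letting $L\to\infty$ proves the lemma.
\end{proof}

\begin{lem}
\label{l:jac}
Suppose that \eqref{e:f} and \eqref{e:nonreal} hold. Then there is a disc
$U\Subset\Omega^\circ$ such that
\begin{equation}
\label{e:jac}
\liminf_{\lambda\to\infty}\int_U|h^2\Jac u|^2\,dx>0 .
\end{equation}
\end{lem}

\begin{proof}
The function $1-\Re f(x,e)\overline{f(x,e')}$ is nonnegative, and by
\eqref{e:nonreal} it does not vanish almost everywhere. We can therefore
choose a disc $U\Subset\Omega^\circ$, arcs $I_1,I_2$ as above, and real
cutoffs $\varphi\in C_c^\infty(U)$, $\chi_\ell\in C^\infty(S^1)$ with
$\supp\chi_\ell\subset I_\ell$, such that
\[
c_0:=\iiint\varphi(x)^4\chi_1(e)^2\chi_2(e')^2
\big(1-\Re f(x,e)\overline{f(x,e')}\big)\,dx\,de\,de'>0 .
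\]
Extend $\chi_\ell$ to be homogeneous of degree zero, and put
\[
w:=\Pi\varphi u,\qquad v_\ell:=\chi_\ell(D)w,\qquad
w_\ell:=\chi_\ell(D)\bar w .
\]
These functions are bounded in $\HH$ and are
$\mathcal O_{\mathcal S}(h^\infty)$ outside $U$. With
$\kappa:=(2\pi|\Omega|)^{-1}$, formulas \eqref{e:equi} and \eqref{e:f} give
the weak limits
\[
|v_\ell|^2,\ |w_\ell|^2\to\kappa\varphi^2\!\int\chi_\ell^2\,de,\qquad
v_\ell\bar w_\ell\to\kappa\varphi^2\!\int\chi_\ell^2f\,de .
\]
We expand the square and apply Lemma~\ref{l:dec} to each term:
\begin{equation}
\label{e:wedge}
\|v_1w_2-v_2w_1\|^2\longrightarrow2\kappa^2c_0 .
\end{equation}

It remains to bound the left side by the Jacobian. Put
$b_0(\xi,\eta):=\chi_1(\xi)\chi_2(\eta)-\chi_2(\xi)\chi_1(\eta)$, so that
$v_1w_2-v_2w_1=T_{b_0}(w,\bar w)$. On $S^1\times S^1$ the quotient
$b_0(e,e')/(e\wedge e')$ is smooth, symmetric, and supported away from
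$e=\pm e'$. The map $\{e,e'\}\mapsto e+e'$ is a diffeomorphism from the
unordered pairs with $e\neq\pm e'$ onto $\{0<|\zeta|<2\}$. Hence there is
$M\in C_c^\infty(\{0<|\zeta|<2\})$ with
\[
b_0(e,e')=M(e+e')\,e\wedge e' .
\]
Consider $b(\xi,\eta):=b_0(\xi,\eta)-M(h\xi+h\eta)\,h^2\xi\wedge\eta$. For
$\lambda/2\leq|\xi|,|\eta|\leq2\lambda$ we have
$|b|\leq C|\sin\angle(\xi,\eta)|$. If $|\xi|$ and $|\eta|$ are within $R$
of $\lambda$, this improves to $|b|\leq CRh|\sin\angle(\xi,\eta)|$. By
\eqref{e:bil} and \eqref{e:star},
\[
\|T_b(w,\bar w)\|\leq C(Rh+R^{-1/2}),
\]
which tends to zero if $R=h^{-1/2}$. It follows that
\[
\|v_1w_2-v_2w_1\|=\|M(hD)h^2\{w,\bar w\}\|+o(1)\leq C\|h^2\Jac w\|+o(1).
\]
Finally, \eqref{e:ell} and the first bound in \eqref{e:log} give
$h^2\Jac w=h^2\varphi^2\Jac u+\mathcal O_{L^2}(h^{1/2})$. Together with
\eqref{e:wedge} this proves \eqref{e:jac}.
\end{proof}

\section{A lower bound for the current}
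\label{s:cur}

We first show that the points where $h\nabla u$ is much larger than
$\lambda^{1/4}$ contribute little to \eqref{e:jac}. The waves responsible
for such values at distant points are almost orthogonal, as in the
Hal\'asz--Montgomery large values method~\cite{mo}.

\begin{lem}
\label{l:large}
Let $U\Subset\Omega^\circ$ be a disc. There is a constant $C_0$ such that,
for all small $r>0$,
\[
\limsup_{\lambda\to\infty}\int_{E_r}|h^2\Jac u|^2\,dx\leq C_0r,\qquad
E_r:=\{x\in U:|h\nabla u(x)|\geq C_0(\lambda/r)^{1/4}\}.
\]
\end{lem}

\begin{proof}
Constants in this proof do not depend on $r$ or $\lambda$. Put
$\tau:=(\lambda/r)^{1/4}$ and $w:=\Pi\varphi u$, where $\varphi=1$ near
$\overline U$. Let $w'$ be the point nearest to $w$ in the closed convex
set
\[
\mathcal K:=\{z\in\HH:\ |h\nabla z|\leq\tau\text{ on }\overline U\},
\]
and let $v:=w-w'$. Since $0\in\mathcal K$, both $\|v\|_\HH$ and
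$\|w'\|_\HH$ are at most $\|w\|_\HH\leq C$. For $z\in\mathcal K$ we have
$\Re\langle z,v\rangle_\HH\leq\Re\langle w',v\rangle_\HH\leq C$. By
homogeneity,
\[
|\langle z,v\rangle_\HH|\leq C\tau^{-1}\sup_{\overline U}|h\nabla z|,
\qquad z\in\HH .
\]
For a $\mathbb C^2$-valued measure $\sigma$ on $\overline U$, define
$\mathcal R\sigma\in\HH$ by
$\langle z,\mathcal R\sigma\rangle_\HH=\int h\nabla z\cdot d\bar\sigma$.
The Hahn--Banach and Riesz theorems show that $v=\mathcal R\sigma$ for some
$\sigma$ of total variation at most $C/\tau$.

We have $h\nabla\mathcal R\sigma=k*\sigma$ and
$\|\mathcal R\sigma\|_\HH^2=\int(k*\sigma)\cdot d\bar\sigma$, where
\[
k(x)=\frac1{(2\pi)^2}\int_{\lambda/2\leq|\xi|\leq2\lambda}
\frac{h^2\,\xi\otimes\xi}{\langle|\xi|-\lambda\rangle^2}\,
e^{ix\cdot\xi}\,d\xi .
\]
Stationary phase on each circle gives
$|k(x)|\leq C\lambda^{1/2}|x|^{-1/2}$, and therefore
\begin{equation}
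\label{e:ker}
|k(x)|\min(1,|x|/r)\leq C\tau^2 .
\end{equation}

Choose nonnegative functions $\chi_n$, supported in discs $B(x_n,r)$ of
bounded overlap with $x_n\in\overline U$, such that
$|\nabla\chi_n|\leq C/r$ and $\sum\chi_n^2=1$ on $\overline U$. Put
$v_n:=\mathcal R(\chi_n\sigma)$. For $x,y\in\overline U$, both
$|\chi_n(x)-\chi_n(y)|$ and $|1-\sum_n\chi_n(x)\chi_n(y)|$ are at most
$C\min(1,|x-y|/r)$. Hence \eqref{e:ker} and the bound on $\sigma$ give
\begin{equation}
\label{e:vn}
\sum_n\|v_n\|_\HH^2\leq\|v\|_\HH^2+C\leq C,\qquad
|h\nabla v_n-\chi_nh\nabla v|\leq C\tau\quad\text{on }\overline U .
\end{equation}

Let $x\in E_r$, and choose $n$ with $\chi_n(x)\geq c$, where $c>0$ depends
only on the overlap. On $\overline U$ we have
$|h\nabla v-h\nabla u|\leq\tau+o(1)$. So if $C_0$ is large enough,
\eqref{e:vn} gives $|\nabla v_n(x)|\geq\frac c2|\nabla u(x)|$. The identity
\[
\{u,\bar u\}\nabla v_n+\{\bar u,v_n\}\nabla u+\{v_n,u\}\nabla\bar u=0
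\]
then shows that $|\Jac u|\leq C(|\{v_n,u\}|+|\{v_n,\bar u\}|)$ at $x$.

On $B(x_n,r)$ we can replace $u$ by $\Pi\varphi_{x_n,r}u$, by
\eqref{e:ell}. We apply \eqref{e:bil} with $b$ a multiple of
$h^2\xi\wedge\eta$ and obtain
\[
\int_{E_r}|h^2\Jac u|^2\,dx\leq
C\sum_n\|v_n\|_*^2\,\|\Pi\varphi_{x_n,r}u\|_*^2+o(1).
\]
By \eqref{e:loc} and \eqref{e:vn} the right side is at most $Cr+o(1)$.
Increasing $C_0$ only shrinks $E_r$, so the lemma follows.
\end{proof}

Define the current of $u$ and, where $u\neq0$, its local wave vector:
\[
J:=\Im(\bar u\,\nabla_Au),\qquad \omega:=J/|u|^2=\nabla\arg u-A .
\]
We put $\omega:=0$ on the zero set of $u$.

\begin{prop}
\label{p:cur}
Suppose that \eqref{e:f} and \eqref{e:nonreal} hold. Then there are a disc
$U\Subset\Omega^\circ$ and $c>0$ such that, for large $\lambda$,
\begin{equation}
\label{e:cur}
\int_U|J|\,|\omega|\,dx\geq c\lambda^{3/2}.
\end{equation}
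\end{prop}

\begin{proof}
Take $U$ from Lemma~\ref{l:jac}. By Lemma~\ref{l:large} we can fix $r$ so
small that $\int_{U\setminus E_r}|h^2\Jac u|^2\geq c_1>0$ for large
$\lambda$. The Jacobian vanishes almost everywhere on the zero set of $u$.
Elsewhere $\Jac u=|u|\,\{|u|,\arg u\}$, and so
\[
|\Jac u|^2\leq|\nabla u|^2|u|^2|\omega+A|^2
\leq2|\nabla u|^2\big(|J||\omega|+|A|^2|u|^2\big).
\]
On $U\setminus E_r$ we have $|h\nabla u|^2\leq C\lambda^{1/2}$. Therefore
$c_1\leq C\lambda^{-3/2}\big(\int_U|J||\omega|+1\big)$.
\end{proof}

\section{Counting zeros}
\label{s:zer}

We now bound the left side of \eqref{e:cur} from above by the number of
zeros. The picture of the current circulating around dislocations is
classical, see~\cite{br}. The equation $\dv(|u|^2\nabla\arg u)=0$ was used
by Hamel--Nadirashvili~\cite{hn} to prove rigidity of steady Euler flows
without stagnation points.

Write $\nabla^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$ and
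$\osc_U\psi:=\sup_U\psi-\inf_U\psi$.

\begin{lem}
\label{l:osc}
Let $u$ be an equidistributed sequence, and let
$U\Subset U'\Subset\Omega^\circ$ be discs. Suppose that
$J=\nabla^\perp\psi+G$ on $U'$, where $\sup_{U'}|G|=o(\lambda)$. Then
$\osc_U\psi=o(\lambda)$.
\end{lem}

\begin{proof}
Fix a small $r$. In polar coordinates $(t,\theta)$ centred at $x\in U$,
\[
\partial_t\psi=-t^{-1}\Im(\bar u\,\partial_\theta u)
+\mathcal O(|u|^2)+o(\lambda).
\]
We average over $\theta$ and integrate over $0<t<s$, where $s\leq r$. To
the first term we apply \eqref{e:ang} with $v=\Pi\varphi_{x,r}u$, and then
\eqref{e:loc}. To the second we apply \eqref{e:log}. It follows that
$\psi(x)$ differs from its mean over $\partial B(x,s)$ by at most
$Cr\lambda+o(\lambda)$. If $\eta_r$ is a radial mollifier supported in
$B(0,r)$, then
\[
\sup_U|\psi-\eta_r*\psi|\leq Cr\lambda+o(\lambda).
\]
Since $\mu$ is even in $\xi$, \eqref{e:equi} shows that $hJ\to0$ weakly.
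Also $hJ$ is bounded in $L^1$. Hence $\nabla(\eta_r*\psi)=o(\lambda)$
uniformly on $U$, and $\limsup h\osc_U\psi\leq Cr$. Now let $r\to0$.
\end{proof}

In both proofs below, $\Lambda$ is the set given by Theorem~\ref{t:qe} in
the appendix.

\begin{proof}[Proof of Theorem~\ref{t:mag}]
Suppose that $N(u)\leq C\lambda^{1/2}$ along a sequence $u=u_j$,
$\lambda=\lambda_j$, $j\in\Lambda$. By Lemma~\ref{l:f} and
Proposition~\ref{p:cur} we may assume that \eqref{e:cur} holds.

We first construct a stream function. Extend $u$ and $J$ by zero to
$\RR^2$. For real $\phi\in C^\infty(\RR^2)$ the function $\phi u$ lies in
the form domain of $H$. The imaginary part of the identity
$\langle\nabla_Au,\nabla_A(\phi u)\rangle=\lambda^2\langle u,\phi u\rangle$
is $\int J\cdot\nabla\phi=0$. Hence $J=\nabla^\perp\psi$ for some
$\psi\in W^{1,1}(\RR^2)$ which vanishes on the connected set
$\RR^2\setminus\overline\Omega$. The function $\psi$ is smooth on
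$\Omega^\circ$.

We claim that $\psi$ is continuous on $\RR^2$. In this paragraph constants
may depend on $\lambda$. Consider a small circle of radius $s$ centred at a
pole or at a point of $\partial\Omega$. It either encloses a flux bounded
away from $2\pi\ZZ$ or meets $\partial\Omega$. In both cases
\[
\oint|u|^2\leq Cs^2\oint|\nabla_Au|^2 .
\]
Let $\mathcal E(s)$ be the integral of $|\nabla_Au|^2$ over the enclosed
disc. Integration by parts gives
$\mathcal E(s)\leq Cs^2\mathcal E(s)+Cs\,\mathcal E'(s)$. So
$\mathcal E(s)\leq Cs^\nu$ for some $\nu\in(0,1)$, and the integral of
$|J|$ over the disc is at most $Cs^{1+\nu}$. Interior elliptic estimates
extend the last bound to all discs of radius $s$. By Morrey's lemma $\psi$
is H\"older continuous. In particular $\psi=0$ on $\partial\Omega$.

The function $u$ has finitely many zeros in $\Omega$, and they include the
poles. Almost every $t\neq0$ is a regular value of $\psi|_{\Omega^\circ}$
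and is not the value of $\psi$ at a zero. For such $t$ let $\Omega_t$ be
$\{\psi>t\}$ if $t>0$, and $\{\psi<t\}$ if $t<0$. Then
$\Omega_t\Subset\Omega$ has smooth boundary $\{\psi=t\}$. The field
$\omega=\nabla^\perp\psi/|u|^2$ is tangent to this boundary, and it has the
same direction relative to the boundary orientation on every component. By
Stokes' theorem,
\begin{align*}
\int_{\{\psi=t\}}|\omega|\,ds
&=\bigg|2\pi\sum_{z\in\Omega_t,\ u(z)=0}\ind_zu
-2\pi\sum_{p_\ell\in\Omega_t}\alpha_\ell-\int_{\Omega_t}B\,dx\bigg|\\
&\leq2\pi N(u)+C ,
\end{align*}
with $C$ independent of $\lambda$. Since $|J|=|\nabla\psi|$, the coarea
formula and Lemma~\ref{l:osc} give
\[
\int_U|J||\omega|\,dx\leq(2\pi N(u)+C)\osc_U\psi=o(\lambda^{3/2}).
\]
This contradicts \eqref{e:cur}.
\end{proof}

For two different eigenvalues the current is not conserved. We then follow
the level curves of the phase instead of the streamlines.

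\begin{proof}[Proof of Theorem~\ref{t:pair}]
Suppose that $N:=N(u_j,u_k)\leq C\lambda_j^{1/2}$ along a sequence of pairs
as in the theorem. We may assume $\gamma>0$. Put $\lambda:=\lambda_j$ and
$u:=(u_j+iu_k)/\sqrt2$. By Theorem~\ref{t:qe} and polarization, the matrix
valued semiclassical measure of $(u_j,u_k)$ is $\mu$ times the identity.
Thus $u$ is equidistributed and \eqref{e:f} holds with $f=0$. So
\eqref{e:cur} holds for some disc $U$. Fix larger concentric discs
$U\Subset U'\Subset U''\Subset\Omega$.

We have $\dv J=\frac12(\lambda_j^2-\lambda_k^2)u_ju_k$, so
$|\dv J|\leq\lambda^\gamma|u|^2$. Let $G$ be the gradient of the Newtonian
potential of $\mathbf 1_{U''}\dv J$. By \eqref{e:log},
\begin{equation}
\label{e:G}
\|\dv J\|_{L^1(\Omega)}+\sup_{U''}|G|\leq C\delta,\qquad
\delta:=\lambda^\gamma\log\lambda .
\end{equation}
On $U''$ we can write $J=\nabla^\perp\psi+G$, and Lemma~\ref{l:osc} gives
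$\osc_{U'}\psi=o(\lambda)$.

Put $\Gamma_\phi:=\{x\in\Omega:e^{-i\phi}u(x)>0\}$. This set is contained
in the zero set of $g_\phi:=\Im(e^{-i\phi}u)$. The function $g_\phi$
extends holomorphically to a fixed complex neighbourhood of
$\overline{U''}$, where it is bounded by $e^{C\lambda}$. Its $L^2$ norm on
any fixed disc is bounded below, uniformly in $\phi$. By Jensen's and
Crofton's formulas, the zero set of such a function has length at most
$C\lambda$ in $U'$; see Donnelly--Fefferman~\cite[Proposition~6.7]{df}.
Thus
\begin{equation}
\label{e:len}
\operatorname{length}(\Gamma_\phi\cap U')\leq C\lambda ,
\end{equation}
and $\int_{U'}|\omega|\leq C\lambda$ by the coarea formula. We can
therefore choose a concentric disc $V$, with $U\subset V\Subset U'$, such
that $u$ has no zeros on $\partial V$ and
\begin{equation}
\label{e:cross}
\int_0^{2\pi}n_\phi\,d\phi\leq\int_{\partial V}|\omega|\,ds\leq C\lambda,
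\qquad n_\phi:=\#(\Gamma_\phi\cap\partial V).
\end{equation}

For almost every $\phi$, the set $\Gamma_\phi$ is a smooth curve which is
transversal to $\partial V$ and closed in $\Omega\setminus u^{-1}(0)$. Each
of its components is either a closed curve, or an arc each of whose ends
tends to $\partial\Omega$ or to a zero of $u$. For almost every $\phi$, the
order of vanishing of $g_\phi$ at each zero of $u$ equals the weight of
that zero in $N$. The zero set of a real analytic function vanishing to
order $d$ has at most $2d$ half-branches at that point. So at most $2N$
components have an end at a zero.

For an oriented curve $\beta$ put $F(\beta):=\int_\beta J_1dx_2-J_2dx_1$,
the flux of $J$. If $\beta\subset\overline V$ runs from $q'$ to $q$, then
\eqref{e:G} gives
\begin{equation}
\label{e:in}
F(\beta)=\psi(q)-\psi(q')+\mathcal O(\delta\operatorname{length}\beta).
\end{equation}
The current is normal to $\Gamma_\phi$. We orient $\Gamma_\phi$ so that
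$F(\beta)=\int_\beta|J|\,ds$ for each of its subarcs.

Suppose that a component leaves $\overline V$ at $q$ and next enters it at
$q'$. We claim that
\begin{equation}
\label{e:out}
\psi(q)-\psi(q')\leq C\delta .
\end{equation}
Indeed, the part $\beta$ of the component from $q$ to $q'$, together with
an arc $\beta'\subset\partial V$ from $q'$ to $q$, is a Jordan curve. It
bounds a region in $\Omega$, so $|F(\beta)+F(\beta')|\leq C\delta$ by the
divergence theorem and \eqref{e:G}. Since $F(\beta)\geq0$, applying
\eqref{e:in} to $\beta'$ gives \eqref{e:out}.

The bound \eqref{e:out} also holds if both ends of the component tend to
$\partial\Omega$, $q$ is its last exit, and $q'$ is its first entry. In
this case the two tails and $\beta'$ form a Jordan curve in the one point
compactification of $\Omega$, which is a sphere. We apply the divergence
theorem on one side of this curve, with a cutoff at distance $\varepsilon$
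from $\partial\Omega$. The extra term is at most
\[
C\varepsilon^{-1}\int_{\operatorname{dist}(x,\partial\Omega)<2\varepsilon}
|u||\nabla u|\,dx ,
\]
and it tends to zero with $\varepsilon$ by Hardy's inequality.

We now sum \eqref{e:in} over the arcs in which a component meets $V$, and
use \eqref{e:out} to pair each exit with the next entry. If the component
is closed, or if both its ends tend to $\partial\Omega$, then all values of
$\psi$ are paired. Otherwise one difference remains, and it is at most
$\osc_{U'}\psi$. Summing over the components and using \eqref{e:len}, we
get
\[
\int_{\Gamma_\phi\cap V}|J|\,ds\leq
2N\osc_{U'}\psi+C\delta(n_\phi+\lambda).
\]
We integrate in $\phi$. The coarea formula and \eqref{e:cross} give
\[
\int_U|J||\omega|\,dx\leq4\pi N\osc_{U'}\psi+C\delta\lambda
=o(\lambda^{3/2}),
\]
since $\gamma<1/2$. This contradicts \eqref{e:cur}.
\end{proof}

\appendix

\section{Quantum ergodicity with magnetic fields}
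\label{s:app}

For $A=0$, quantum ergodicity of billiards is due to
G\'erard--Leichtnam~\cite{gl} and Zelditch--Zworski~\cite{zz}. A
semiclassical version is given by Dyatlov--Zworski~\cite[Appendix~A]{dz}.
The magnetic potential is a lower order term, and the poles can be treated
like corners. We include a proof, which combines the reflection law
of~\cite{gl} with the convexity argument of Sunada~\cite{su}.

Let $Z\subset S^*\Omega^\circ$ be the set of points whose trajectories meet
a pole or a corner, touch the boundary tangentially, or have infinitely
many reflections in finite time. Then $\mu(Z)=0$. For the boundary this is
\cite[Lemma~1]{zz}, and the trajectories through the poles form a countable
union of surfaces.

\begin{lem}
\label{l:inv}
Let $(\lambda,u)$ be a sequence as in Section~\ref{s:pre}, not assumed to
be equidistributed, with semiclassical measure $\nu$ on $S^*\Omega^\circ$.
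If $\nu$ has mass one and $\nu(Z)=0$, then $\nu$ is invariant under the
billiard flow.
\end{lem}

\begin{proof}
Put $P:=h^2H-1$, so that $\|Pu\|=o(h)$. Invariance along free segments in
$\Omega^\circ$ is standard~\cite[Theorem~5.4]{zw}. It remains to consider a
transversal reflection. Since $\|u\|=1$, $\|h\nabla_Au\|\to1$, and $\nu$
has mass one, neither $|u|^2$ nor $|h\nabla_Au|^2$ loses mass to the
boundary.

Take boundary normal coordinates $(s,y)$ near the point of reflection,
with $y>0$ in $\Omega$ and with dual variables $(\sigma,\eta)$. Let
\[
Q:=q_0(s,y,hD_s)+y\,q_1(s,y,hD_s)\,hD_y ,
\]
where $q_0,q_1$ are compactly supported. Then $Qu$ satisfies the Dirichlet
condition, and so $\langle\frac ih[P,Q]u,u\rangle\to0$. After one
integration by parts this expression is a bounded quadratic form in
$(u,h\nabla u)$. No mass is lost to the boundary, so its limit is
$\int H_pq\,d\nu$. Here $q=q_0+y\eta q_1$, and $H_p$ is the Hamilton field
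of $|\xi|^2$.

Consider a smooth function on $S^*\overline\Omega$ which is supported near
the incoming and outgoing covectors and is even in $\eta$ on $y=0$. Near
these covectors $\eta\neq0$, so splitting the function into even and odd
parts writes it in the form $q_0+y\eta q_1$. Hence $\nu$ annihilates the
flow derivative of every such function. This is invariance across the
reflection.
\end{proof}

\begin{theo}
\label{t:qe}
Suppose that \eqref{e:erg} holds. Then there is a set $\Lambda$ of density
one such that $(\lambda_j,u_j)_{j\in\Lambda}$ is equidistributed. If
$|c|^2+|c'|^2=1$, then $(\lambda_j,cu_j+c'u_k)$ is equidistributed along
every sequence of distinct $j,k\in\Lambda$ with $j\to\infty$ and
$\lambda_j^2-\lambda_k^2=o(\lambda_j)$.
\end{theo}

\begin{proof}
Let $W_j(a):=\langle\Op_{1/\lambda_j}(a)u_j,u_j\rangle$. On compact subsets
of $\Omega^\circ$, smooth compactly supported functions of $h^2H$ are
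pseudodifferential operators, by the short time parametrix as
in~\cite[Lemma~2.1]{dz}. Taking traces gives the interior Weyl law. The
diamagnetic inequality gives
$\operatorname{Tr}e^{-tH}\leq|\Omega|/(4\pi t)$, so the interior accounts
for all eigenvalues to leading order. Thus
\begin{equation}
\label{e:weyl}
\lambda_n^2\sim4\pi n/|\Omega|,\qquad
\frac1n\sum_{j\leq n}W_j\longrightarrow\mu .
\end{equation}

The $W_j$ lie in a compact metrizable set of distributions. Let
$\mathbf P$ be a weak limit point of the measures
$\frac1n\sum_{j\leq n}\delta_{W_j}$. It is carried by semiclassical
measures $\nu$ of mass at most one, and by \eqref{e:weyl} its barycentre is
$\mu$. So $\mathbf P$-almost every $\nu$ has mass one and vanishes on $Z$.
By Lemma~\ref{l:inv} such a $\nu$ is invariant. An ergodic measure is an
extreme point of the set of invariant probability measures, and hence
$\mathbf P=\delta_\mu$. It follows that $W_j\to\mu$ along a set $\Lambda$
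of density one.

Finally, let $\nu$ be a semiclassical measure of $cu_j+c'u_k$. By the
Cauchy--Schwarz inequality $\nu\leq2\mu$. Neither $u_j$ nor $u_k$ loses
mass to $\partial\Omega^\circ$, so $\nu$ has mass one. By
Lemma~\ref{l:inv} it is invariant, and ergodicity gives $\nu=\mu$.
\end{proof}

\end{document}
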